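# Kink Form Factors from a Kicked Pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading semiclassical behavior of kink form factors at momentum transfers of order the kink mass, in a class of two-dimensional scalar theories that includes the non-integrable $\phi^4$ model. The collective coordinate we use is the position of the kink's nearest complex pole. A local operator then acts as an impulsive point force, and the saddle-point problem becomes local. We prove that this problem has a solution, given by a convergent series in the rapidity difference. For $\phi^4$ theory we compute the exponent of the form factor through third order. For sine-Gordon theory we obtain it in closed form, and it agrees with the bootstrap result at every rapidity.

## 1 Introduction and Motivation

Form factors measure how a soliton responds to a local probe. Consider a kink at weak coupling $g$, with meson mass $\mu$ and kink mass $M\sim\mu/g^2$. When the momentum transfer $k$ is of order $\mu$, the form factor is the Fourier transform of the classical profile [1], and its one-loop correction has been studied in [2–4]. Transfers $k\sim M$ are much harder to treat. They matter because crossing relates them to the creation of kink-antikink pairs.

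Melnikov, Papageorgakis and Royston [5,6] expressed the form factor in this regime through functional derivatives of a generating functional. That functional is built from a solution of their nonlocal *forced soliton equation*, and no time-dependent solution was available. Allamon et al. [7] have since solved the initial value problem for that equation, numerically and to second order in $k/M$. They point out that form factors require a boundary value problem instead, which they leave open. To our knowledge, no form factor at $k\sim M$ has been computed in a non-integrable model. Nor has the exact sine-Gordon result [8] been recovered at finite rapidity from a solution of the field equation.

In this paper we obtain both by changing the collective coordinate. A Fourier transform at large $k$ is controlled by the nearest complex singularity $\sigma_*$ of the profile, so we follow the position $X(\tau)$ of that singularity in Euclidean time. The operator insertion becomes $e^{ikX(0)}$, which kicks the pole. With $k=2M\sinh(\theta/2)$, we find

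$$
F(\theta)=e^{-MW(\theta)+O(\ln g)},\qquad W(\theta)=-i\sigma_*\theta+i\int_0^\theta b(\theta')\cosh\frac{\theta'}2\,d\theta' . \tag{1.1}
$$

Here $b$ is the distance by which the outgoing trajectory of the pole, extrapolated back, misses the point where it was kicked. We establish three results about this classical problem.

1. It has a solution that is holomorphic in a disc $|\theta|<\theta_0$, with $\theta_0$ independent of $g$. Thus $W$ is a convergent series at transfers that are a finite fraction of $M$.

2. In $\phi^4$ theory,
$$
\mu W=\pi\theta-\Big(\frac1{2\pi}+\frac{\sqrt3}9\Big)\theta^2+\frac{\pi I}{9}\,\theta^3+O(\theta^4), \tag{1.2}
$$
where $I$ is the explicit integral (5.6) and $0.11<I<0.20$.

3. In sine-Gordon theory,
$$
\mu W=\frac{\pi\theta}2-\frac1\pi\int_0^\theta\frac{(\theta-u)\,u}{\sinh u}\,du . \tag{1.3}
$$
This is the weak-coupling limit of Weisz's form factor for all $\theta>0$.

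The passage from the path integral to (1.1) is a saddle-point argument. It assumes that loops affect only the prefactor and that no other saddle takes over. The three results above do not depend on these assumptions, and the third is a test of them. We do not compute the prefactor or estimate $\theta_0$.

The use of singular complex solutions for exponentially small matrix elements goes back to Landau [9]. Exponentiation and singular surfaces are familiar from multiparticle production [10,11], which guided our approach. Pair production in collisions was treated by a different, numerical method in [12], and sine-Gordon form factors were related to classical multi-soliton phase spaces in [13].

Section 2 introduces the pole coordinate, and Section 3 derives the saddle-point equation and (1.1). Section 4 constructs the solution. Section 5 derives (1.2) and (1.3) and lists open problems.

## 2 Transformation to the Pole Coordinate

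### 2.1 Preliminaries

The Euclidean action is

$$
S=\frac1{g^2}\int d\tau\,dx\,\Big[\tfrac12(\nabla\phi)^2+V(\phi)\Big].
$$

We take $V$ to be entire, with two neighboring vacua at which $V=0$ and $V''=\mu^2$. The kink $\phi_0(\sigma)$ obeys $\phi_0'=\sqrt{2V}$. We set

$$
w=\phi_0'^{\,2},\qquad \mathcal M=\int w\,d\sigma=g^2M,
$$

and center the kink so that $\int\sigma w\,d\sigma=0$.

We assume that the kink has a *dominant pole* $\sigma_*$ in the upper half-plane. By this we mean that $w$ has a pole of order $n\ge2$ at $\sigma_*$, while elsewhere on the closed strip $0\le\operatorname{Im}\sigma\le\operatorname{Im}\sigma_*$ the kink is holomorphic and $\phi_0'\neq0$. The main examples are:

| model | $V$ | $w$ | $\mu$ | $\mathcal M$ | $\sigma_*$ | $n$ |
|---|---|---|---|---|---|---|
| $\phi^4$ | $\frac12(1-\phi^2)^2$ | $\operatorname{sech}^4\sigma$ | 2 | $4/3$ | $i\pi/2$ | 4 |
| sine-Gordon | $1-\cos\phi$ | $4\operatorname{sech}^2\sigma$ | 1 | 8 | $i\pi/2$ | 2 |

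The class also contains the double sine-Gordon model $V=1-\cos\phi+\alpha(1-\cos2\phi)$ for $-\frac14<\alpha<0$. There $\mu^2=1+4\alpha$, $\mu\sigma_*=i\arcsin\mu$ and $n=2$.

Labeling kink states by rapidity, we study

$$
F(\theta)=\langle\theta/2|\,\mathcal O(0)\,|-\theta/2\rangle,\qquad\theta>0 .
$$

The operator $\mathcal O(\phi)$ is independent of $g$, and $\partial_\sigma\mathcal O(\phi_0)$ is assumed to have a pole at $\sigma_*$. An example is $\mathcal O=\phi$ in the models above.

### 2.2 Form Factors as Vertex Operators

We describe a configuration by its level sets,

$$
\phi\big(\tau,x(\tau,\sigma)\big)=\phi_0(\sigma),\qquad x=\sigma+\xi(\tau,\sigma).
$$

This is the partial hodograph transformation used in free boundary problems [14]. It is invertible order by order in $\xi$. Its Jacobian is independent of $g$ and so enters at loop level. Using $\phi_x=\phi_0'/x_\sigma$, $\phi_\tau=-x_\tau\phi_x$ and $V=w/2$, we find

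$$
S=M\int d\tau+\frac1{2g^2}\int d\tau\,d\sigma\;w\,\frac{\xi_\tau^2+\xi_\sigma^2}{1+\xi_\sigma}. \tag{2.1}
$$

By translation invariance we may replace $\mathcal O(0)$ with $\int dx\,e^{ikx}\mathcal O(0,x)$. An integration by parts then gives

$$
F\propto\frac ik\int d\sigma\;\partial_\sigma\mathcal O(\phi_0)\,e^{ik\sigma}\,\Big\langle e^{ik\xi(0,\sigma)-\frac{ik}2(X_i+X_f)}\Big\rangle . \tag{2.2}
$$

The initial and final kink positions $X_{i,f}$ come from the plane-wave states. Dropping the average returns the formula of [1].

Now expand the logarithm of the average in connected diagrams. A diagram with $j$ external legs and $L$ loops scales as $k^jg^{2(j-1+L)}$. At fixed $g^2k$, all trees are therefore $O(g^{-2})$, and loops are $O(1)$ or smaller.

With a cutoff on frequencies, each diagram is analytic in the strip, because the contours of its vertices can be raised together with $\sigma$. We raise the contour until it is caught at $\sigma_*$. Correlators of $\phi$ become more singular there with each order. In contrast, the trees for $\xi$ are finite at $\sigma_*$, even without the cutoff, as Section 4 shows.

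The remaining integral is a Fourier integral at large $k$, dominated by $|\sigma-\sigma_*|\sim1/k$. Up to a prefactor it equals $e^{ik\sigma_*}$ times the average evaluated at $\sigma_*$. The operator has thus been replaced by $e^{ikX(0)}$, where $X(\tau)=x(\tau,\sigma_*)$. In particular, the exponent does not depend on $\mathcal O$.

## 3 Saddle-point Equation at Finite Rapidity

### 3.1 The Kicked Pole

From now on we write $\sigma=\sigma_*+s$ with $s$ real. We let $\Phi(s)$ and $w(s)$ denote the boundary values from below of $\phi_0$ and $w$, so that $w\sim(s-i0)^{-n}$ is a distribution. The trees are summed by the stationary point of $ikX(0)-S$, which satisfies

$$
\nabla\cdot(wJ)+c\,\delta(\tau)\delta(s)=0,\qquad c=ig^2k, \tag{3.1}
$$

$$
J^\tau=\frac{x_\tau}{x_s},\qquad J^s=\frac12\Big(1-\frac{1+x_\tau^2}{x_s^2}\Big).
$$

Here $\nabla=(\partial_\tau,\partial_s)$. A variation $\delta x$ changes the field at fixed $x$ by $-\phi_x\delta x$. Hence for $s\ne0$,

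$$
\nabla\cdot(wJ)=-\Phi'\,\big[\Delta\phi-V'(\phi)\big],\qquad\Delta=\partial_\tau^2|_x+\partial_x^2 . \tag{3.2}
$$

Away from the pole, (3.1) is therefore the ordinary field equation.

Euclidean evolution projects onto the lowest state of each momentum. So as $\tau\to\pm\infty$ the solution must approach a boosted kink with no radiation:

$$
x\to\ell s+v|\tau|+\text{const},\qquad v=-i\tanh\frac\theta2,\qquad\ell=\sqrt{1+v^2}=\frac1{\cosh(\theta/2)}. \tag{3.3}
$$

We define $b$ by

$$
X(\tau)-X(0)=v|\tau|+b+o(1).
$$

### 3.2 The Exponent

Lorentz invariance gives the exponent without an evaluation of the action. The boost generator $K$ satisfies $|\theta\rangle=e^{i\theta K}|0\rangle$. Differentiating the final rapidity gives

$$
\partial_\theta F=-i\,\langle\theta/2|\,K\,\mathcal O(0)\,|-\theta/2\rangle .
$$

At leading order $K$ takes its value on the saddle. Since $K$ is conserved, we evaluate it at late times, when only the outgoing kink is present. It then equals $M\cosh(\theta/2)\,X_0$, where $X_0$ is the intercept at $\tau=0$ of the kink's center, measured from the insertion point $X(0)$.

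The center lies at $s=-\sigma_*$, so (3.3) gives $X_0=b-\ell\sigma_*$. Therefore

$$
W'(\theta)=-i\sigma_*+ib\cosh\frac\theta2 . \tag{3.4}
$$

There is no exponential suppression at $\theta=0$, so $W(0)=0$, and (1.1) follows.

## 4 Construction of the Solution

Level sets are poor coordinates far from the kink, where $\phi_x$ is exponentially small. We therefore interpolate to an ordinary additive fluctuation. Choose smooth even functions $h$ and $\zeta$, with $h(\tau)=|\tau|$ for $|\tau|\ge1$, with $\zeta(s)=1$ for $|s|\le2$, and with $\zeta(s)=0$ for $|s|\ge3$. In terms of an unknown $u(\tau,s)$, set

$$
x=\sigma_*+\ell s+vh+\zeta u,\qquad\phi=\Phi-(1-\zeta)\Phi'u . \tag{4.1}
$$

Let $\mathcal E(v,u)$ be the left side of (3.2) for $|s|<2$ and the right side for $|s|>1$. The equation to be solved is

$$
\mathcal E(v,u)+c\,\delta(\tau)\delta(s)=0. \tag{4.2}
$$

Write $u=mU$, where $m(s)$ is smooth and nowhere zero, equal to $1$ for $|s|\le3$ and to $1/\Phi'$ for $|s|\ge4$. Let $H^r_\epsilon$ be the space of functions $f$ for which $e^{\pm\epsilon\tau}f$ lies in the Sobolev space $H^r(\mathbb R^2)$. We fix

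$$
r=n-\tfrac14 .
$$

**Theorem.** *For a kink with a dominant pole there are $\epsilon,\theta_0>0$, depending only on $V$, with the following property. For complex $|\theta|<\theta_0$, equation (4.2) has a unique small solution $(U,c)\in H^{r+1}_\epsilon\times\mathbb C$ that is even in $\tau$. This solution is holomorphic in $\theta$, and $c=2i\mathcal M\sinh(\theta/2)$.*

The value of $c$ is the one required by (3.1). Since $b=-vh(0)-u(0,0)$, the theorem shows that $W$ is holomorphic in the same disc. We prove it by solving a model problem, then inverting the linearized operator, and finally restoring the nonlinear terms.

### 4.1 A Model Problem

Let $w_0=(s-i0)^{-n}$. This distribution is locally in $H^{-r}$, because $r>n-\frac12$, so it can be multiplied by functions in $H^r$. Fix a frequency $\omega$ with $|\operatorname{Im}\omega|\le\epsilon<\mu$, and put $\kappa=\sqrt{\omega^2+\mu^2}$. For $N_1,N_2\in H^r(\mathbb R)$, consider

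$$
\partial_s\big[w_0(U_s+N_1)\big]-\kappa\,w_0(\kappa U+N_2)+c\,\delta(s)=0 . \tag{4.3}
$$

Multiply by $s^{n+1}$ and Fourier transform, with $\hat U=\int e^{-ips}U\,ds$. In terms of $D=p^2+\kappa^2$ and $Z=D\hat U-ip\hat N_1+\kappa\hat N_2$, the result is the first-order equation

$$
\partial_p\big(D^{n/2}Z\big)=n\kappa D^{n/2-1}\big(i\kappa\hat N_1+p\hat N_2\big).
$$

Its general solution is

$$
Z=D^{-n/2}\Big[C-n\kappa\int_p^\infty D^{n/2-1}\big(i\kappa\hat N_1+p'\hat N_2\big)\,dp'\Big]. \tag{4.4}
$$

Let $\|\cdot\|_r$ be the Sobolev norm with weight $(p^2+|\kappa|^2)^{r/2}$. By Cauchy–Schwarz, the term in (4.4) containing the integral is bounded by a constant times $|\kappa|^{3/4}(\|N_1\|_r+\|N_2\|_r)$. The function $D^{-n/2-1}$ has norm $O(|\kappa|^{-3/4})$ at regularity $r+1$. Hence

$$
\|U\|_{r+1}\lesssim\|N_1\|_r+\|N_2\|_r+|\kappa|^{-3/4}|C|, \tag{4.5}
$$

uniformly in $\omega$.

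It remains to relate $C$ to $c$. For any $C$, (4.3) holds away from $s=0$. Since $H^r\subset C^{n-1,1/4}$, the first two terms of (4.3) are the derivative of a sum of powers $(s-i0)^{-j}$, $j\ge1$, and a locally integrable function. This sum is constant on each side of $s=0$, so the powers are absent and only a step remains. The first two terms therefore add up to a multiple of $\delta(s)$.

We read off that multiple at $p\to+\infty$. The transform of $w_0$ is $2\pi i^n(-p)^{n-1}/(n-1)!$ for $p<0$ and vanishes for $p>0$. If $C=0$ and the $\hat N_i$ have compact support, then $\hat U$ vanishes at large positive $p$, and the multiple is zero. By density this holds for all $N_i$. The remaining term, $\hat U\simeq Cp^{-n-2}$, contributes

$$
ip\,\frac{i^n}{(n-1)!}\int_p^\infty(p'-p)^{n-1}\,iC\,p'^{\,-n-1}\,dp'=-\frac{i^nC}{n!}.
$$

Thus (4.3) has exactly one solution in $H^{r+1}$, namely (4.4) with $C=(-i)^nn!\,c$.

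### 4.2 The Linearized Problem

At $v=u=0$, the variation of $\phi$ at fixed $x$ in (4.1) is $-\Phi'u$ everywhere. So $\mathcal E$ linearizes to $\nabla\cdot(w\nabla u)$. Multiplying by the smooth nonvanishing function $w_0/(wm)$ turns this into

$$
\mathcal LU=\nabla\cdot(w_0\nabla U)-\mu^2w_0U+w_0(AU_s+BU).
$$

The coefficients $A$ and $B$ are smooth. For large $|s|$ they are $A=n/s$ and $B=\mu^2-V''(\Phi)$, so they decay together with all their derivatives.

Let $Y$ be the space of even distributions of the form

$$
\partial_s(w_0N_1)+\partial_\tau(w_0N_2)+w_0N_3,\qquad N_i\in H^r_\epsilon,
$$

with the quotient norm. It contains $\delta(\tau)\delta(s)$, by (4.5) and the square integrability of $|\kappa|^{-3/4}$ in $\omega$. We claim that

$$
(U,c)\mapsto\mathcal LU+c\,\delta(\tau)\delta(s) \tag{4.6}
$$

is an isomorphism onto $Y$.

After a Fourier transform in $\tau$, the operator $\mathcal L(\omega)$ is the model operator with the perturbation $N_2=-(AU_s+BU)/\kappa$. For large $|\omega|$ this is small, so $\mathcal L(\omega)$ is invertible and obeys (4.5).

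For bounded $\omega$ the perturbation is compact. Indeed, $U\mapsto AU_s+BU$ is compact from $H^{r+1}$ to $H^{r-1/8}$, and (4.4) still maps $N_2\in H^{r-1/8}$ to $U\in H^{r+1}$. Thus $\mathcal L(\omega)$ is a Fredholm family of index zero, holomorphic in $\omega^2$.

Suppose $U$ is in its kernel. On each side of $s=0$, the function $f=\Phi'u$ is a decaying solution of

$$
f''=\big(\omega^2+V''(\phi_0)\big)f . \tag{4.7}
$$

It is therefore a multiple of the corresponding Jost solution $f_\pm\sim e^{\mp\kappa\sigma}$, and these are holomorphic in the strip.

Near $s=0$ the equation for $u$ has exponents $0$ and $n+1$. Any solution continued below the pole solves the distributional equation. Subtract from $u$ the continuation of its left half. What is left vanishes for $s<0$ and is continuous, so for $s>0$ it is a multiple of the solution that starts as $s^{n+1}$. Such a function produces a $\delta(s)$ unless it is zero.

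It follows that $f_+\propto f_-$, and so $-\omega^2$ is an eigenvalue of the fluctuation operator on the real line. For small $\epsilon$ this forces $\omega=0$, where the kernel is $u=\text{const}$.

At $\omega=0$, consider the functional that integrates the equation, in its original normalization, over $s$. It annihilates the range. On the $\omega^2$-derivative of the operator applied to $u=1$, it gives $-\mathcal M\ne0$. Hence $\mathcal L(\omega)^{-1}$ has a simple pole in $\omega^2$, with rank-one residue proportional to this functional.

An even source is holomorphic in $\omega^2$ near zero, so exactly one value of $c$ cancels the pole. For that value the solution is holomorphic throughout the strip. Integrating (4.5) along $\operatorname{Im}\omega=\pm\epsilon$ puts it in $H^{r+1}_\epsilon$. This proves the claim.

### 4.3 The Nonlinear Problem

The map $(v,U)\mapsto w_0\,\mathcal E/(wm)$ is holomorphic into $Y$ near the origin. To see this, note first that at $u=0$ the configuration (4.1) is an exact kink for $|\tau|\ge1$. So $\mathcal E(v,0)$ is supported in $|\tau|\le1$, and it is $O(\Phi'^2)$ at large $|s|$. The terms containing $U$ are treated with a partition of unity.

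- For $|s|<2$ they have the form $\nabla\cdot(wN)$, where $N$ is a rational function of $\nabla u$ that vanishes at $u=0$. Since $r>1$, the space $H^r_\epsilon$ is an algebra, and $N\in H^r_\epsilon$.
- For $|s|>1$ they are $w_0$ times a quasilinear second-order expression in $U$ with smooth bounded coefficients. This expression lies in $H^{r-1}_\epsilon$, because $V$ is entire and $H^r\cdot H^{r-1}\subset H^{r-1}$. Away from $s=0$, any such term belongs to $Y$.

The holomorphic implicit function theorem and the isomorphism (4.6) now give existence, uniqueness and analyticity.

Finally, $(\phi_s/\Phi')\,\mathcal E$ is the divergence of the current of $x$-momentum. The flux of this current at $\tau\to\pm\infty$ is $\pm\mathcal Mv/\ell$. Integrating (4.2) therefore gives $c=-2\mathcal Mv/\ell=2i\mathcal M\sinh(\theta/2)$, which completes the proof.

## 5 Application and Outlook

### 5.1 The $\phi^4$ Kink

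Order by order in $c$ we may use the variables of (3.1) for all $s$. At first order $\xi_1=cG$, where $-\nabla\cdot(w\nabla G)=\delta(\tau)\delta(s)$. In frequency space,

$$
\hat G(\omega,0)=\frac{f_+f_-}{w\,(f_+f_-'-f_+'f_-)}\bigg|_{\sigma_*}.
$$

We invert the transform with the finite-part prescription at $\omega=0$. Then $G\to-|\tau|/2\mathcal M$ with no constant term, and so $b_1=-cG(0,0)$. For every model in our class, (3.4) gives

$$
W=-i\sigma_*\theta+\tfrac12\mathcal M\,G(0,0)\,\theta^2+O(\theta^3). \tag{5.1}
$$

In $\phi^4$ theory the Jost solutions are proportional to $e^{\mp\kappa\sigma}(3t^2\pm3\kappa t+\kappa^2-1)$, with $t=\tanh\sigma$ and $\kappa^2=\omega^2+4$. Their Wronskian is $2\kappa\omega^2(\omega^2+3)$. Hence

$$
\hat G(\omega,s)=\frac{9\,e^{-\kappa|s|}}{2\kappa\omega^2(\omega^2+3)}\Big[\cosh^2s+\kappa|\sinh s|\cosh s+\frac{\kappa^2-1}3\sinh^2s\Big].
$$

We need two integrals over the real line:

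$$
\mathrm{f.p.}\!\int\frac{d\omega}{\kappa\omega^2}=-\frac12,\qquad\int\frac{d\omega}{\kappa(\omega^2+3)}=\frac{\pi}{3\sqrt3}.
$$

They give

$$
G(0,0)=-\frac3{8\pi}-\frac{\sqrt3}{12}, \tag{5.2}
$$

and with (5.1) this is the quadratic term of (1.2).

At second order, let $L_3=-\frac12\xi_s(\xi_\tau^2+\xi_s^2)$ be the cubic vertex of (2.1), and let $J_2=\partial L_3/\partial\nabla\xi$. The equation is

$$
\nabla\cdot(w\nabla\xi_2)=-\nabla\cdot\big(wJ_2[\xi_1]\big).
$$

To this order $v=-c/2\mathcal M$. We fix translations so that $\xi_2\to v^2s/2$ at large $|\tau|$, and then $b_2=-\xi_2(0,0)$. Multiply the equation by $G$ and integrate by parts. The boundary term is evaluated with $\int sw\,ds=-\sigma_*\mathcal M$, and we obtain

$$
b_2-\tfrac12\sigma_*v^2=\frac3c\int d\tau\,ds\;w\,L_3[\xi_1]. \tag{5.3}
$$

Here $w=\sinh^{-4}(s-i0)$ is even and $L_3[\xi_1]$ is odd in $s$. The finite part of the $s$-integral therefore vanishes, leaving $i\pi$ times the residue. Writing $X$ for $\xi_1(\tau,0)$, the linear equation gives

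$$
\xi_1=X+\frac{s^2}6\ddot X+s^4\Big(\frac{X^{(4)}}{24}-\frac{\ddot X}9\Big)+\cdots,\qquad w=s^{-4}\Big(1-\frac23s^2+\cdots\Big).
$$

It follows that

$$
\operatorname{Res}\,(-2wL_3)=\tfrac16X^{(4)}\dot X^2+\tfrac19\dot X\ddot XX^{(3)}+\tfrac1{27}\ddot X^3-\tfrac23\dot X^2\ddot X .
$$

After integration by parts, the $\tau$-integral of this expression is

$$
\frac4{27}\int\ddot X^3\,d\tau-\frac49v^3 . \tag{5.4}
$$

In (5.3) the $v^3$ term contributes $-i\pi v^2/4$, which cancels the term $-\sigma_*v^2/2$ on the left. The acceleration of the pole is $\ddot X=2v\rho(\tau)$, with

$$
\rho(\tau)=\frac6\pi\int_0^\infty\frac{\cos\omega\tau\,d\omega}{(\omega^2+3)\sqrt{\omega^2+4}} . \tag{5.5}
$$

Therefore

$$
b_2=\frac{2\pi i}3v^2I,\qquad I=\int_{-\infty}^\infty\rho(\tau)^3\,d\tau . \tag{5.6}
$$

Inserting $v^2\simeq-\theta^2/4$ into (3.4) gives $\pi I\theta^3/18$ in $W$, which is the cubic term of (1.2).

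The function $\rho$ is a convolution of two positive functions. It has $\int\rho=1$, maximum $\rho(0)=1/\sqrt3$, and $\int\rho^2=9-5\sqrt3$. Hence $(9-5\sqrt3)^2\le I\le(9-5\sqrt3)/\sqrt3$, which gives the bounds quoted above. Higher orders follow from further quadratures with $G$.

The quadratic term can be checked against ordinary perturbation theory. With $\mathsf s=\operatorname{sech}^2x$, the vacuum-subtracted variance of the field around the real kink, omitting the zero mode, is

$$
g^2\Big[\frac{\mathsf s}{4\sqrt3}+G(0,0)\,\mathsf s^2\Big].
$$

The one-loop profile $\phi_1$ is found by equating $(-\partial_x^2+4-6\mathsf s)\phi_1$ to $-6\tanh x$ times this variance. The result is

$$
\phi_1=g^2\Big[\tfrac12G(0,0)\,\phi_0''-\tfrac{\sqrt3}8\,x\phi_0'\Big].
$$

At large $k$ it multiplies the classical form factor by $1-\frac12g^2k^2G(0,0)$, as (5.1) predicts. The combination $2\pi+3\sqrt3$ contained in (5.2) also appears in the one-loop analysis of [4]. Equation (1.2) shows that this correction exponentiates, and it supplies the next term.

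One consequence is that the Fourier transform formula has relative error $O(k^2/\mu M)$, rather than the $O(k/M)$ estimated in [5]. It already fails at $k\sim\sqrt{\mu M}$.

### 5.2 The Sine-Gordon Kink

Here we can find $b$ exactly. By analyticity it suffices to take $v=\tan a$ real and small, so that $\theta=2ia$. Put the kick at the origin, and define

$$
z=x+i\tau,\qquad q=-e^{i\phi/2}.
$$

The static kink is $q=\tanh(s/2)$, so the pole of the kink has become a zero of $q$. The field equation reads

$$
16\,(qq_{z\bar z}-q_zq_{\bar z})=q^4-1 . \tag{5.7}
$$

**Regularity.** As $s\to0$, (3.1) requires $J^s=0$ and $\partial_sJ^s=\partial_\tau J^\tau$. These conditions say that $x_s=\sqrt{1+\dot X^2}$ and $x_{ss}=\ddot X$, and they imply $\partial_sJ^\tau=0$. This is the Painlevé property [15]. The three relations remove the $\delta'(s)$ part of $w$ from (3.1). The equation is then real, and by uniqueness so is $q$.

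For $\tau\ne0$, difference quotients and the estimate of Section 4.2 show that all $\tau$-derivatives of $u$ have the same regularity as $u$. Integrating $\partial_s(wJ^s)=-w\,\partial_\tau J^\tau$ then raises the regularity in $s$ one step at a time. No logarithm appears, because $\partial_sJ^\tau=0$ at $s=0$. Thus $q$ is smooth away from the origin. Far from the kink, (5.7) is a massive elliptic equation, so $q^2\to1$ exponentially.

Differentiating (5.7) shows that $q_{zz}$ vanishes where $q$ does, and that $T=q_{zz}/q$ obeys $T_{\bar z}=qq_z/4$. Near the origin $q_{zz}\in H^{3/4}$, so Hardy's inequality makes $T$ integrable. An integrable function with bounded $\bar z$-derivative on a punctured disc has at most a simple pole. Hence $T=O(1/|z|)$.

**The linear problem.** The relation $T_{\bar z}=qq_z/4$ is the compatibility condition of

$$
\psi_{zz}=\Big(T+\frac{\lambda^2}{16}\Big)\psi,\qquad\psi_{\bar z}=\frac{q^2\psi_z-qq_z\psi}{\lambda^2}. \tag{5.8}
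$$

Since $T=O(1/|z|)$, the derivative $\psi_z$ grows at most logarithmically at the origin. So $\psi$ has a limit there that is independent of direction.

Let $e_\lambda=e^{-(\lambda z+\bar z/\lambda)/4}$. For $\operatorname{Re}\lambda\ge0$, define $\psi_R$ by $\psi_R\sim e_\lambda$ as $x\to+\infty$. For $\operatorname{Re}\lambda\le0$, define $\psi_L$ by $\psi_L\sim e_\lambda$ as $x\to-\infty$. Their values at the origin, $Q_R(\lambda)$ and $Q_L(\lambda)$, are holomorphic in the respective half-planes. They are analogs of the $Q$-functions of [16].

As $\tau\to+\infty$, the field tends to the kink $q=\tanh\frac12(\operatorname{Re}\nu z-s_0)$, where $\nu=e^{\theta/2}$ and $s_0=b\cosh(\theta/2)$. For this kink, substitution into (5.8) verifies

$$
\psi_{R}=e_\lambda\frac{\lambda+\nu q}{\lambda+\nu},\qquad\psi_{L}=e_\lambda\frac{\lambda+\nu q}{\lambda-\nu}. \tag{5.9}
$$

As $\tau\to-\infty$, the same holds with $\nu$ replaced by $1/\nu$. Four properties of $Q_{R,L}$ follow.

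*(i) Jump.* For $\lambda\in-i\mathbb R_+$, $e_\lambda$ decays as $\tau\to+\infty$. The Wronskian of $\psi_R$ and $\psi_L$ is constant on $\tau>0$ and is $O(e_\lambda^2)$, so it vanishes. The two solutions are then proportional, and their ratio can be read from (5.9). The same argument applies for $\lambda\in i\mathbb R_+$ on $\tau<0$. Hence

$$
Q_R=\frac{\lambda-\nu^{\pm1}}{\lambda+\nu^{\pm1}}\,Q_L,\qquad\lambda\in\mp i\mathbb R_+ .
$$

*(ii) Large $\lambda$.* On $\tau=0$, use the variables $(\psi,4\psi_z/\lambda)$. The deviation of (5.8) from the vacuum problem is then $O(|\lambda|^{-1})\,(|T|+|q_z|+|1-q^2|)$. Its integral over $|x|>1/|\lambda|$ is $O(\ln|\lambda|/|\lambda|)$, and the remaining interval changes $\psi/e_\lambda$ by $o(1)$. Hence $Q_{R,L}\to1$.

*(iii) Small $\lambda$.* By (5.7), the function $\tilde\psi=-4(q\psi_z-q_z\psi)/\lambda$ solves (5.8) with $z\leftrightarrow\bar z$ and $\lambda\to1/\lambda$. At the origin $q=0$ and $q_z=\frac14$, so $\tilde\psi=\psi/\lambda$ there. Since $q$ is even in $\tau$, we obtain

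$$
Q_R(\lambda)=\lambda Q_R(1/\lambda),\qquad Q_L(\lambda)=-\lambda Q_L(1/\lambda).
$$

*(iv) Bound state.* On $\tau>0$, the Wronskian of $\psi_R(\nu)$ and $\psi_L(-\nu)$ equals its late-time value, which is zero. By (5.9) the ratio of these solutions is $e^{-s_0}$. Hence

$$
e^{-s_0}=Q_R(\nu)/Q_L(-\nu).
$$

**Solution.** Define $R=Q_R(\lambda+1)/\lambda$ in the right half-plane and $R=Q_L(\lambda-1)/\lambda$ in the left. By (ii) and (iii), $R\to1$ at $0$ and at $\infty$. By (i), it jumps across the imaginary axis by the factor

$$
j(\lambda)=\frac{(\lambda-\nu^{\pm1})(\lambda+1)}{(\lambda+\nu^{\pm1})(\lambda-1)},\qquad\lambda\in\mp i\mathbb R_+ .
$$

This factor is close to $1$, and it tends to $1$ at $0$ and $\infty$. Liouville's theorem then gives

$$
\ln R(\lambda)=\frac1{2\pi i}\int_{i\infty}^{-i\infty}\frac{\ln j(\lambda')}{\lambda'-\lambda}\,d\lambda' .
$$

Property (iv) becomes

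$$
s_0=-\ln\frac{R(\nu)}{R(-\nu)}=-\frac1\pi\int_0^\infty\frac{\nu\,dy}{y^2+\nu^2}\,\ln\big[j(iy)\,j(-iy)\big].
$$

We now continue to real $\theta$. The logarithm equals $2i[\arctan(y/\nu)-\arctan(y\nu)]$. Setting $y=\nu e^t$ and differentiating, we find

$$
\frac{ds_0}{d\theta}=\frac i{2\pi}\int_{-\infty}^\infty\frac{dt}{\cosh t\,\cosh(t+\theta)}=\frac i\pi\,\frac\theta{\sinh\theta}. \tag{5.10}
$$

Since $W'=\pi/2+is_0$ and $s_0=0$ at $\theta=0$, this is (1.3). The formula continues analytically along the whole real axis.

**Comparison with the bootstrap.** Let $\eta=g^2/(8\pi-g^2)$. Up to kinematic factors, the exact form factor of the topological current is [8,17]

$$
\frac{\cosh(\theta/2)}{\cosh(\theta/2\eta)}\,\exp\int_0^\infty\frac{dt}t\,\frac{\sinh\frac{(1-\eta)t}2}{\sinh\frac{\eta t}2\,\cosh\frac t2}\,\frac{\sin^2\frac{t\theta}{2\pi}}{\sinh t}.
$$

As $g\to0$ we have $1/\eta\simeq\pi M$. At fixed $\theta>0$, the logarithm of this expression, divided by $M$, tends to

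$$
-\frac{\pi\theta}2+\pi\int_0^\infty\frac{\sin^2(t\theta/2\pi)}{t^2\cosh^2(t/2)}\,dt .
$$

The second term and its first derivative vanish at $\theta=0$, and its second derivative is $\theta/(\pi\sinh\theta)$. The limit is therefore exactly $-W(\theta)$, with $W$ given by (1.3).

### 5.3 Future Directions

- **Pair creation.** The kink-antikink threshold is at $\theta=i\pi$. In sine-Gordon theory (1.3) continues to that point. In $\phi^4$ theory our construction covers only $|\theta|<\theta_0$. Continuing the solution of (3.1) to threshold is now a well-defined elliptic problem.
- **The prefactor.** It requires the fluctuation determinant around the kicked pole, together with the integral over $\sigma$ in (2.2). The one-loop methods of [5] should be useful here.
- **Other kinks.** Many polynomial potentials give several branch points at the same height. We expect each to supply a saddle of the type found here, with interference between them.
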